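\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\YF}{\mathbb{YF}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Fibonacci Positivity and the Jones Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Scott characterized the specializations under which all clone Schur functions on the Young--Fibonacci lattice are strictly positive. We drop the assumption of strict positivity and classify all specializations whose transition probabilities define a random walk from the empty word. The nondegenerate ones are parametrized, up to rescaling, by an infinite product of copies of the Jones set, a discrete sequence followed by a half-line. The Petrov--Scott theorem concerns the points with every coordinate on the half-line, and the Jones index values $\{4\cos^2(\pi/h)\}_{h\ge3}\cup[4,\infty)$ form one coordinate axis. We obtain closed formulas for all nonnegative specializations and for the positive specializations of the truncated lattices, and an explicit discrete series governed by the $ADE$ diagrams.

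We also determine all irreducible $*$-representations of the Okada algebras for arbitrary positive parameters. This identifies our specializations with the positive Markov traces, and extends the Jones--Wenzl theorem to projections which satisfy only $e_{k+1}e_ke_{k+1}=a_ke_{k+1}$ and distant commutativity, with $a_k$ depending on $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Positivity problems on branching graphs have two classical prototypes. On the Young lattice, the Edrei--Thoma theorem \cite{Edr}, \cite{Tho} lists the nonnegative specializations of the Schur functions. On the half-Pascal graph, the theorem of Jones \cite{Jon} says that the Markov trace with parameter $\tau>0$ on the Temperley--Lieb algebras is positive exactly when
\begin{equation}\label{eq:jones}
\tau^{-1}\in\{4\cos^2(\pi/h)\colon h=3,4,\ldots\}\cup[4,\infty).
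\end{equation}
The half-line in \eqref{eq:jones} comes from strictly positive harmonic functions. At each of the discrete values the harmonic function vanishes at some vertices, and these zeros keep the associated random walk away from the negative values.

\smallskip

The \emph{Young--Fibonacci lattice} $\YF$ \cite{Fom}, \cite{Sta} is related to both prototypes. It carries the \emph{clone Schur functions} of Okada \cite{Oka}, and it is the branching graph of the \emph{Okada algebras}, which have the Temperley--Lieb and blob algebras among their quotients \cite{HS26}. The main theorem of Petrov and Scott \cite[Theorems~1.1 and~4.12]{PS} describes the \emph{Fibonacci positive} specializations, for which every clone Schur function is strictly positive. They fall into a divergent type, given by linear inequalities, and a convergent type, given by infinitely many inequalities involving infinite series. Nonnegative specializations are defined in \cite[Definition~4.1]{PS} but not classified, and the positivity problem for the truncations of $\YF$ is raised in \cite[Section~18.2]{PS}.

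\smallskip

We solve the positivity problem with arbitrary vanishing allowed. The results come in three groups.

\smallskip\noindent
\textbf{1.~Characterization of Markov positivity.}
We classify all specializations for which the clone Schur functions define a random walk on $\YF$ started at $\varnothing$. The classification contains the Fibonacci positive specializations, the Fibonacci nonnegative ones, those of the truncated lattices, and the set \eqref{eq:jones}.

\smallskip\noindent
\textbf{2.~The discrete series.}
We list the specializations which correspond to the range $\tau^{-1}<4$ in \eqref{eq:jones}. Every simply laced Dynkin diagram with at least two vertices occurs.

\smallskip\noindent
\textbf{3.~Sequences of projections.}
For arbitrary positive parameters, we find all irreducible $*$-representations of the Okada algebras, and decide when Okada's relations can be satisfied by an infinite sequence of nonzero orthogonal projections.

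\subsection{Clone Schur functions and Markov positivity}\label{sub:intro_main}

A \emph{Fibonacci word} $w$ is a finite word in the letters $1$ and $2$, and its weight $|w|$ is the sum of its letters. We write $w\nearrow w'$, and say that $w'$ covers $w$, if $w'=1w$, or if $w'=2v$ with $v\nearrow w$. Given complex sequences $\vec x=(x_k)_{k\ge1}$ and $\vec y=(y_k)_{k\ge1}$, put
\begin{align*}
A_0&=1,& A_1&=x_1,& A_k&=x_kA_{k-1}-y_{k-1}A_{k-2},\\
B_{-1}(m)&=x_{m+1},& B_0(m)&=y_{m+1},& B_k(m)&=x_{m+k+2}B_{k-1}(m)-y_{m+k+1}B_{k-2}(m).
\end{align*}
The clone Schur functions are defined by $s_{1^k}=A_k$ and $s_{1^k2u}=B_k(|u|)\,s_u$. They obey the Pieri rule \cite{Oka}
\begin{equation}\label{eq:pieri}
x_{|w|+1}\,s_w=\sum_{w'\colon w\nearrow w'}s_{w'}.
\end{equation}
Except in Remark~\ref{rmk:xzero}, we assume that $x_k\ne0$ for all $k$. By \eqref{eq:pieri}, the function $\varphi(w)\coloneqq s_w/(x_1\cdots x_{|w|})$ is \emph{harmonic}, that is, $\varphi(w)=\sum_{w\nearrow w'}\varphi(w')$. It depends only on the numbers
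\[
a_k\coloneqq\frac{y_k}{x_kx_{k+1}}\quad(k\ge1),\qquad a_0\coloneqq1 .
\]

\begin{definition}
A word $w$ is \emph{accessible} if there is a chain $\varnothing=w_0\nearrow\cdots\nearrow w_n=w$ with $s_{w_i}\ne0$ for all $i$. A specialization $(\vec x,\vec y)$ is \emph{Markov positive} if $s_w>0$ for all accessible $w$. We call $\vec a$ Markov positive if the specialization $x_k=1$, $y_k=a_k$ is.
\end{definition}

Thus $\vec a$ is Markov positive precisely when the ratios $\varphi(w')/\varphi(w)$ define a Markov chain started at $\varnothing$. We have
\[
\text{Fibonacci positive}\ \Longrightarrow\ \text{Fibonacci nonnegative}\ \Longrightarrow\ \text{Markov positive},
\]
where the middle term means that $s_w\ge0$ for all $w$. Only the last notion covers the Temperley--Lieb parameters $a_k\equiv\tau>0$, because for them $\varphi(12)=0$ and $\varphi(112)=-\tau^2$.

The answer is stated in terms of continued fractions. For a positive sequence $\vec a$, set
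\begin{equation}\label{eq:K}
K_{-1}(j)\coloneqq0,\qquad K_m(j)\coloneqq\frac{a_j}{1-K_{m-1}(j+1)}\quad(m\ge0),\qquad K_\infty(j)\coloneqq\lim_{m\to\infty}K_m(j),
\end{equation}
where a fraction whose denominator is not positive equals $+\infty$.

\begin{definition}\label{def:label}
A \emph{profile} is a sequence $\vec\ell=(\ell_0,\ell_1,\ldots)$ in $\mathbb Z_{\ge0}\cup\{\infty\}$. A \emph{label} is a profile together with real numbers $\theta_j\ge1$, $j\ge0$, such that:
\begin{enumerate}[$\bullet$]
\item $\theta_j=1$ whenever $\ell_j<\infty$;
\item if $\vec\ell$ consists of a pair $(\infty,m)$ or $(m,\infty)$ with $0\le m<\infty$, preceded and followed only by zeros, then $\theta_j\ge\frac{m+2}{m+1}$ at the infinite entry.
\end{enumerate}
The profiles in the second condition are called \emph{exceptional}.
\end{definition}

Each coordinate $(\ell_j,\theta_j)$ therefore runs over a discrete sequence followed by a half-line, as in \eqref{eq:jones}. For exceptional profiles, only the endpoint of the half-line is moved.

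Profiles also encode subgraphs of $\YF$. The \emph{position} of the displayed $2$ in $w=u2v$ is $|v|+1$, and we count $0$ as a position of every word. For a position $j\ge1$, let $k_j(w)\ge0$ be the length of the run of $1$'s immediately to the left of that $2$. Let $k_0(w)+1\ge0$ be the length of the run of $1$'s at the right end of $w$, and put $k_j(w)=-1$ if $j$ is not a position. Define
\[
\YF^{\vec\ell}\coloneqq\{w\in\YF\colon k_j(w)\le\ell_j\text{ for all }j\ge0\}.
\]

\begin{theorem}[Characterization of Markov positivity]\label{thm:main}
For every label $(\vec\ell,\vec\theta)$, the system
\begin{equation}\label{eq:system}
a_0=1,\qquad a_j=\theta_j\,K_{\ell_j}(j+1),\quad j\ge0,
\end{equation}
has exactly one solution in positive real numbers, and distinct labels give distinct solutions. The Markov positive specializations with all $y_k\ne0$ are exactly those of the form
\[
x_k>0\ \text{arbitrary},\qquad y_k=a_k\,x_k\,x_{k+1},
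\]
where $\vec a$ is one of these solutions. The set of accessible words is then $\YF^{\vec\ell}$. In particular, Fibonacci positivity corresponds to the single profile $(\infty,\infty,\ldots)$.
\end{theorem}

If some $y_k$ vanish, then $\vec a$ splits into independent blocks. These are classified in Theorem~\ref{thm:blocks}, which completes the description of all Markov positive specializations and yields the Fibonacci nonnegative ones (Corollary~\ref{cor:nonneg} and Remark~\ref{rmk:xzero}).

For some profiles, \eqref{eq:system} can be solved in closed form. By the $r$-th \emph{truncation} of $\YF$ we mean $\YF^{\vec\ell}$ with $\ell_j=\infty$ for $j<r$ and $\ell_j=0$ for $j\ge r$. For $r=1,2,3$ these are the half-Pascal graph, the Pascal graph, and the graph drawn in \cite[Section~18.2]{PS}.

\begin{corollary}\label{cor:cone}
Consider the specializations
\begin{equation}\label{eq:ct}
x_k=c_k(1+t_{k-1}),\qquad y_k=c_kc_{k+1}t_k,\qquad c_k>0,\quad k\ge1 .
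\end{equation}
\begin{enumerate}[\rm(a)]
\item The Fibonacci positive specializations are exactly those with $t_0\ge0$ and $t_k\ge t_{k-1}+1$ for all $k\ge1$.
\item The Markov positive specializations whose accessible words form the $r$-th truncation, $r\ge1$, are exactly those with $t_0\ge0$, $t_k\ge t_{k-1}+1$ for $1\le k<r$, and $t_{r-1}=t_r=\cdots\ge1$.
\end{enumerate}
In both cases $\vec c$ and $\vec t$ are unique.
\end{corollary}

The parametrization in \cite{PS} is \eqref{eq:ct} with the normalization $t_0=0$. The divergent type is the face $t_0=0$ of the cone in (a). The whole convergent type is therefore described by the same linear inequalities, with $t_0>0$.

\subsection{The discrete series}

Solutions of \eqref{eq:system} weakly decrease, so $\tau\coloneqq\lim_{j}a_j$ exists. We omit the trailing zeros of a profile, and write $0^k$ for $k$ consecutive zeros. Let $[\alpha,\beta,\gamma]$ be the tree consisting of a central vertex and three arms with $\alpha,\beta,\gamma\ge0$ further vertices.

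\begin{theorem}\label{thm:ADE}
The solution of \eqref{eq:system} has $\tau>\frac14$ if and only if its profile, up to leading zeros, appears in the following table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{profile}&\text{range}&\text{Dynkin diagram}\\\hline
(p,q,r)&p,q,r\in\mathbb Z_{\ge0},\ \ \frac1{p+1}+\frac1{q+2}+\frac1{r+1}>1&[p,q+1,r]\\
(1,0^k,r)&k\ge2,\ 1\le r<\infty&A_{2r+3}\ (k\text{ even}),\ D_{r+3}\ (k\text{ odd})\\
(2,0^k,r)&k\ge2,\ r=1,2&D_6\ (r=1),\ E_8\ (r=2)\\
(1,1,0^k,r)&k\ge1,\ r=1,2&D_6\ (r=1),\ E_8\ (r=2)\\
(1,0^k,1,1)&k\ge1&E_6\\
(3,0,0,1),\ (1,2,0,1)&&E_7
\end{array}
\]
In this case $a_j^{-1}=4\cos^2(\pi/h)$ for all large $j$, where $h$ is the Coxeter number of the diagram.
\end{theorem}

\subsection{Sequences of projections}

Let $\vec a$ be an arbitrary positive sequence. We look for orthogonal projections $e_1,e_2,\ldots$ in a Hilbert space such that
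\begin{equation}\label{eq:okada}
e_{k+1}e_ke_{k+1}=a_k\,e_{k+1},\qquad e_ke_m=e_me_k\quad(|k-m|\ge2).
\end{equation}
These are Okada's relations \cite{Oka} for the generators $x_ke_k$. Theorem~\ref{thm:dual} below lists the irreducible solutions with any finite number of generators, and leads to the following result.

\begin{theorem}\label{thm:projections}
For a positive sequence $\vec a$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\vec a$ is Markov positive;
\item there are projections satisfying \eqref{eq:okada} in a unital $C^*$-algebra with a tracial state $\tr$, such that $\tr(b\,e_n)=a_n\tr(b)$ for all $n\ge1$ and all $b$ in the algebra generated by $1,e_1,\ldots,e_{n-1}$;
\item there are projections satisfying \eqref{eq:okada} with $e_1e_3\cdots e_{2n-1}\ne0$ for all $n$.
\end{enumerate}
If $\liminf_k a_k>\frac14$, then nonzero projections satisfying \eqref{eq:okada} exist if and only if $\vec a$ is one of the sequences in Theorem~\ref{thm:ADE}.
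\end{theorem}

For constant $a_k$, the last statement gives the restriction \eqref{eq:jones} of Jones \cite{Jon}, in the form without a trace due to Wenzl \cite{Wen}. Proposition~\ref{prop:nonzero} is an existence criterion with no assumption on $\liminf a_k$. Other extensions of the Jones--Wenzl theorem concern Hecke algebras of type $B$ \cite{Ore} and configurations of subspaces attached to graphs \cite{PoS}. The algebraic structure of the Okada algebras for general parameters is developed in \cite{HS24}, \cite{HS26}.

Several of our tools are classical. The numbers $1-K_\infty(j)$ are the maximal parameters of a chain sequence \cite[Chapter~III]{Chi}. The passage from a branching graph to a tree and the path model for projections come from subfactor theory \cite{GHJ}; on the full lattice $\YF$, representations on saturated chains were constructed by Okada \cite{Oka}. Our inductive treatment of representations follows the ideas of \cite{Wen} and \cite{OV}.

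\subsection*{Outline of the paper}

Part~\ref{part:1} treats specializations. Section~\ref{sec:accessible} describes the accessible words, Section~\ref{sec:characterization} proves Theorem~\ref{thm:main}, Section~\ref{sec:closed} contains the closed formulas and the degenerate cases, and Section~\ref{sec:ADE} proves Theorem~\ref{thm:ADE}. Part~\ref{part:2} (Sections~\ref{sec:unitary} and~\ref{sec:infinite}) treats projections. Section~\ref{sec:remarks} records some remaining questions.

\part{Markov Positive Specializations}\label{part:1}

In this part we turn Markov positivity into the system \eqref{eq:system}, solve this system, and examine its special solutions.

\section{Clone Schur Functions and Accessible Words}\label{sec:accessible}

In this section $\vec a$ is any complex sequence. For $j\ge0$ define
\begin{equation}\label{eq:b}
b_{-1}(j)=1,\qquad b_0(j)=a_j,\qquad b_k(j)=b_{k-1}(j)-a_{j+k}\,b_{k-2}(j)\quad(k\ge1).
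\end{equation}
Comparing recurrences gives $b_k(0)=A_{k+1}/(x_1\cdots x_{k+1})$, and $b_k(j)=B_k(j-1)/(x_j\cdots x_{j+k+1})$ for $j\ge1$. Hence
\begin{equation}\label{eq:product}
\varphi(1^{k+1})=b_k(0),\qquad \varphi(1^k2u)=b_k(|u|+1)\,\varphi(u),\qquad \varphi(w)=\prod_{j\ge0}b_{k_j(w)}(j).
\end{equation}
In particular, $\varphi(2u)=a_{|u|+1}\varphi(u)$. We will often use the following consequences of the definition of $\YF$. The word $1v$ covers only $v$. The word $2v$ covers exactly those words which cover $v$. Finally, $u\nearrow v$ implies $2u\nearrow2v$.

\begin{lemma}\label{lem:accessible}
A word $w$ is accessible if and only if $\varphi$ is nonzero on all suffixes of $w$, including $w$ itself. Equivalently, $b_k(j)\ne0$ whenever $0\le k\le k_j(w)$.
\end{lemma}
\begin{proof}
The two conditions are equivalent by \eqref{eq:product}. Let $S$ be the set of words satisfying them. We show by induction on the weight that words in $S$ are accessible. This is clear for $1v\in S$. If $2v\in S$, then $v$ is accessible, and harmonicity provides a cover $t$ of $v$ with $\varphi(t)\ne0$. Then $v\nearrow t\nearrow2v$.

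For the converse it suffices to show that $w\in S$, $w\nearrow w'$ and $\varphi(w')\ne0$ imply $w'\in S$. We use induction on $|w|$. The case $w'=1w$ is clear. Let $w'=2v$ with $v\nearrow w$, so that $\varphi(v)\ne0$. If $w=1v$, then $v\in S$. If $w=2u$, then $u\in S$ and $u\nearrow v$, so $v\in S$ by induction. In both cases $w'\in S$.
\end{proof}

\begin{proposition}\label{prop:criterion}
A specialization is Markov positive if and only if all $x_k$ are positive and, for each $j\ge0$, the terms of the sequence $b_0(j),b_1(j),\ldots$ which precede its first zero are positive. (If there is no zero, this refers to all terms.)
\end{proposition}
\begin{proof}
By harmonicity there are accessible words of every weight. Assume Markov positivity. Applying \eqref{eq:pieri} to accessible words gives $x_k>0$, so $s_w$ and $\varphi(w)$ have the same sign. Suppose that $b_0(j),\ldots,b_k(j)$ are nonzero. If $j=0$, then $1^{k+1}$ is accessible. If $j\ge1$, then $1^k2u$ is accessible for any accessible $u$ of weight $j-1$. In both cases $b_k(j)>0$ by \eqref{eq:product}. The converse follows from Lemma~\ref{lem:accessible} and \eqref{eq:product}.
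\end{proof}

\begin{definition}\label{def:profile}
The \emph{profile of a positive sequence} $\vec a$ is given by
\[
\ell_j\coloneqq\sup\{k\ge0\colon b_0(j),\ldots,b_k(j)>0\}.
\]
An index $j$ is \emph{obstructed} if $\ell_j<\infty$ and $b_{\ell_j+1}(j)<0$.
\end{definition}

By Proposition~\ref{prop:criterion}, a sequence $\vec a$ without zeros is Markov positive if and only if it is positive and has no obstructed index. By Lemma~\ref{lem:accessible}, its accessible words then form $\YF^{\vec\ell}$.

\section{Characterization of Markov Positivity}\label{sec:characterization}

Here we prove Theorem~\ref{thm:main}. Equation \eqref{eq:system} expresses $a_j$ through all the later terms, while the normalization is imposed at $j=0$. We solve this boundary value problem first for finitely supported profiles, and then in general.

\subsection{Reduction to continued fractions}

Let $F(a,g)=a/(1-g)$ for $g<1$, and $F(a,g)=\infty$ for $g\ge1$. The map $F\colon(0,\infty]\times[0,\infty]\to(0,\infty]$ is continuous and weakly increasing in both arguments. Increasing either argument strictly increases a finite value of $F$. We have
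\[
K_m(j)=F\bigl(a_j,K_{m-1}(j+1)\bigr),\qquad 0\le m\le\infty,
\]
where $\infty-1=\infty$. By induction, $K_m(j)$ weakly increases in each $a_i$ and in $m$, and it strictly increases in $m$ as long as it is finite. Note that $K_m(j)\ge a_j$ for $m\ge0$.

\begin{lemma}\label{lem:sign}
Let $a_j,\ldots,a_{j+k}>0$ and $b_0(j),\ldots,b_{k-1}(j)>0$. Then $b_k(j)$ has the same sign (positive, zero, or negative) as $a_j-K_{k-1}(j+1)$.
\end{lemma}
\begin{proof}
The ratios $r_i=b_i(j)/b_{i-1}(j)$ satisfy $r_0=a_j$ and $r_i=1-a_{j+i}/r_{i-1}$. For real $a,r>0$ and $g\in[0,\infty]$, the quantities $r-F(a,g)$ and $(1-a/r)-g$ have the same sign. Hence the sign of $r_i-K_{k-i-1}(j+i+1)$ is the same for all $0\le i\le k$. Compare $i=0$ with $i=k$.
\end{proof}

Thus $\ell_j=\sup\{k\colon K_{k-1}(j+1)<a_j\}$. For finite $m$, the index $j$ is unobstructed with $\ell_j=m$ if and only if $a_j=K_m(j+1)$. Also, $\ell_j=\infty$ if and only if $a_j\ge K_\infty(j+1)$.

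Call $(\vec\ell,\vec\theta)$ a \emph{prelabel} if it satisfies Definition~\ref{def:label}, except possibly for the condition on exceptional profiles. We have proved the following.

\begin{proposition}\label{prop:reduction}
A positive sequence $\vec a$ is Markov positive if and only if it solves \eqref{eq:system} for some prelabel $(\vec\ell,\vec\theta)$. This prelabel is unique, and $\vec\ell$ is the profile of $\vec a$.
\end{proposition}

The next estimates are standard. Primes refer to a second positive sequence $\vec a\,'$.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}[\rm(a)]
\item If $a_i,a_i'\le\varepsilon\le\frac14$ for all $i\ge j$, then for $-1\le m\le\infty$,
\[
K_m(j)\le2\varepsilon,\qquad |K_m(j)-K'_m(j)|\le2\sum_{k\ge0}(4\varepsilon)^k\,|a_{j+k}-a'_{j+k}|.
\]
\item Let $a_i=\tau$ for all $i\ge j$. Then $K_\infty(j)=\frac12(1-\sqrt{1-4\tau})$ if $\tau\le\frac14$, and $K_\infty(j)=\infty$ otherwise. If $\tau=\frac14$, then $K_m(j)=\frac{m+1}{2m+4}$ for finite $m$.
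\end{enumerate}
\end{lemma}
\begin{proof}
For $a,a'\le\varepsilon$ and $g,g'\le\frac12$ we have $F(a,g)\le2\varepsilon$ and $|F(a,g)-F(a',g')|\le2|a-a'|+4\varepsilon|g-g'|$. Iterating gives (a) for finite $m$, and we let $m\to\infty$. In (b), $K_\infty(j)$ is the least fixed point of $F(\tau,\cdot)$ in $[0,\infty]$, and the last formula follows by induction.
\end{proof}

\subsection{Finitely supported profiles}

\begin{proposition}\label{prop:finite}
Let $(\vec\ell,\vec\theta)$ be a prelabel with $\ell_j=0$ for $j\ge N$. Then \eqref{eq:system} has exactly one positive solution if $(\vec\ell,\vec\theta)$ is a label, and none otherwise. The solution satisfies $a_j=\tau$ for $j\ge N$, and $\tau\le\frac14$ if some $\ell_j$ is infinite.
\end{proposition}
\begin{proof}
The equations with $j\ge N$ say that $a_N=a_{N+1}=\cdots=\tau$. Let $I=(0,\infty)$ if all $\ell_j$ are finite, and $I=(0,\frac14]$ otherwise. A solution must have $\tau\in I$, since for $\tau>\frac14$ all $K_\infty(j)$ are infinite.

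For $\tau\in I$, the equations $a_j=\theta_jK_{\ell_j}(j+1)$ define $a_{N-1}(\tau),\ldots,a_0(\tau)\in(0,\infty]$ successively, and $a_0(\tau)\ge a_1(\tau)\ge\cdots\ge\tau$. It remains to solve $a_0(\tau)=1$. Each $a_j(\tau)$ is obtained from $\tau$ (and from $\frac12(1-\sqrt{1-4\tau})$, if there is an infinite entry) by finitely many applications of $F$ and multiplications by constants. So $a_0(\tau)$ is continuous, weakly increasing, and strictly increasing where finite. It tends to $0$ as $\tau\to0$ by Lemma~\ref{lem:estimates}(a). This settles the case where all $\ell_j$ are finite. In the other case there is at most one solution, and it exists if and only if $a_0(\frac14)\ge1$.

Set $\tau=\frac14$. Then $a_0$ weakly increases in every $\ell_j$ and $\theta_j$, and does not change when leading zeros of the profile are deleted. We compute it using Lemma~\ref{lem:estimates}(b). For the exceptional profiles, with parameter $\theta$ at the infinite entry,
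\[
(\infty,m)\colon\ a_1=\tfrac{m+1}{2m+4},\quad a_0=2\theta a_1;\qquad\qquad
(m,\infty)\colon\ a_1=\tfrac\theta2,\quad a_0=\frac{a_1}{1-\frac m{2m+2}} .
\]
In both cases $a_0=\theta\,\frac{m+1}{m+2}$, which gives the condition in Definition~\ref{def:label}.

Any other profile with an infinite entry dominates, entry by entry, a shift of one of the following four profiles, where $k\ge1$. For these, with all $\theta_j=1$, we find
\[
\begin{array}{lll}
(\infty,\infty)\colon& a_1=\frac12,& a_0=1;\\[3pt]
(1,\infty,1)\colon& a_2=\frac13,\ a_1=\frac23,& a_0=1;\\[3pt]
(1,0^k,\infty)\colon& a_2=a_1=\frac12,& a_0=1;\\[3pt]
(\infty,0^k,1)\colon& a_2=a_1=\frac13,\ K_\infty(2)\ge\frac23,\quad& a_0\ge1.
\end{array}
\]
Hence $a_0(\frac14)\ge1$ for every nonexceptional profile with an infinite entry.
\end{proof}

\subsection{Infinitely supported profiles}

\begin{proposition}\label{prop:infinite}
Let $(\vec\ell,\vec\theta)$ be a label with infinitely many nonzero $\ell_j$. Then \eqref{eq:system} has exactly one positive solution, and this solution tends to $0$.
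\end{proposition}
\begin{proof}
\textbf{Step 1 (decay).} Take a solution for any label, and let $\nu_n$ be the number of $j\le n-2$ with $\ell_j\ge1$. For each such $j$ we have $a_j\ge K_1(j+1)$, so $a_{j+1}\le a_j(1-a_{j+2})\le a_j(1-a_n)$. Since $\vec a$ weakly decreases from $a_0=1$, we get $a_n\le(1-a_n)^{\nu_n}\le(1+\nu_na_n)^{-1}$. Therefore
\begin{equation}\label{eq:decay}
a_n\le\nu_n^{-1/2}.
\end{equation}

\smallskip\noindent
\textbf{Step 2 (existence).} Replace $(\ell_j,\theta_j)$ by $(0,1)$ for $j\ge N$. For large $N$ the resulting profile is not exceptional, and Proposition~\ref{prop:finite} gives a solution $\vec a^{\,(N)}$. Along a subsequence, these solutions converge termwise to a sequence $\vec a$ in $[0,1]$ with $a_0=1$.

If $a_n=0$, then Lemma~\ref{lem:estimates}(a) with $\varepsilon=a_n^{(N)}$ gives $a^{(N)}_{n-1}\le2\theta_{n-1}a_n^{(N)}$ for large $N$, so $a_{n-1}=0$. This would lead to $a_0=0$. Hence $\vec a$ is positive.

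Fix $n$ with $\nu_n\ge64$. By \eqref{eq:decay}, $a_i^{(N)}\le\frac18$ for all $i\ge n$ and all large $N$. Lemma~\ref{lem:estimates}(a) and dominated convergence give $K^{(N)}_m(i)\to K_m(i)$ for $i\ge n$ and all $m\le\infty$. By the continuity of $F$, the same holds for $i<n$. Thus $\vec a$ solves \eqref{eq:system}.

\smallskip\noindent
\textbf{Step 3 (uniqueness).} Let $\vec a$ and $\vec a\,'$ be two solutions, and put $\delta_j=\log(a'_j/a_j)$. By \eqref{eq:decay}, there is $j_0$ such that $a_j,a'_j\le\varepsilon\coloneqq\frac1{64}$ for $j\ge j_0$. For these $j$ we have $|a_j-a_j'|\le\varepsilon|\delta_j|$ and
\[
\delta_j-\delta_{j+1}=\log\frac{1-K_{\ell_j-1}(j+2)}{1-K'_{\ell_j-1}(j+2)} .
\]
By Lemma~\ref{lem:estimates}(a) these differences are bounded, and moreover
\begin{equation}\label{eq:delta}
|\delta_j-\delta_{j+1}|\le2\,\bigl|K_{\ell_j-1}(j+2)-K'_{\ell_j-1}(j+2)\bigr|\le\sum_{k\ge1}16^{-k}\,|\delta_{j+1+k}| .
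\end{equation}
Call $n$ \emph{dominant} if $|\delta_{n+k}|\le2^k|\delta_n|$ for all $k\ge0$. Since $\delta_n=O(n)$, the quantity $2^{-n}|\delta_n|$ attains its maximum on each half-line $n\ge j$, and a maximizer is dominant. So there are arbitrarily large dominant indices.

If $j\ge j_0$ and $j+1$ is dominant, then \eqref{eq:delta} gives $|\delta_j-\delta_{j+1}|\le\frac17|\delta_{j+1}|$. Hence $\delta_j$ has the same sign as $\delta_{j+1}$, and $j$ is dominant too. It follows that the $\delta_j$ with $j\ge j_0$ are all positive, all negative, or all zero. By \eqref{eq:system} and the monotonicity of $F$, the common sign propagates to $j=j_0-1,\ldots,0$. Since $\delta_0=0$, we conclude that $\vec a=\vec a\,'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reduction}, \ref{prop:finite} and~\ref{prop:infinite} give a bijection between labels and Markov positive sequences $\vec a$ without zeros. The remaining claims follow from Proposition~\ref{prop:criterion} and the comment after Definition~\ref{def:profile}.
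\end{proof}

\begin{example}
Each of the uncountably many profiles with only finite entries carries exactly one Markov positive sequence. For $\ell_j\equiv1$, the theorem says that the recurrence $a_{j+2}=1-a_{j+1}/a_j$ with $a_0=1$ stays positive for exactly one value of $a_1$.
\end{example}

\section{Closed Formulas and Degenerate Specializations}\label{sec:closed}

\subsection{The full lattice and its truncations}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
All specializations in question have $y_k\ne0$, since each $k\ge1$ is a position of some accessible word. So we consider the profile with $\ell_j=\infty$ for $j<r$ and $\ell_j=0$ for $j\ge r$, allowing $r=\infty$. For the solution of \eqref{eq:system}, all $K_\infty(j)$ with $j\ge1$ are finite. Put $u_j=1/K_\infty(j)$. Then \eqref{eq:K} gives
\begin{equation}\label{eq:au}
a_j=u_j^{-1}\bigl(1-u_{j+1}^{-1}\bigr),\qquad j\ge1,
\end{equation}
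while \eqref{eq:system} reads $a_j=\theta_j/u_{j+1}$ for $0\le j<r$. Hence
\begin{equation}\label{eq:utheta}
u_1=\theta_0,\qquad u_{j+1}=1+\theta_ju_j\quad(1\le j<r),
\end{equation}
and $u_r=u_{r+1}=\cdots$ if $r$ is finite. The constraints on the label are $\theta_j\ge1$, together with $\theta_0\ge2$ when $r=1$. By \eqref{eq:utheta}, labels correspond bijectively to sequences with $u_1\ge1$, $u_{j+1}\ge u_j+1$ for $1\le j<r$, and, if $r$ is finite, $u_r=u_{r+1}=\cdots\ge2$. Setting $t_k=u_{k+1}-1$ and $c_k=x_k/u_k$ turns \eqref{eq:au} into \eqref{eq:ct}.
\end{proof}

\subsection{Vanishing parameters}

A \emph{block} is a finite, possibly empty, sequence $(a_1,\ldots,a_{N-1})$ of nonzero numbers. We call it Markov positive if $(a_1,\ldots,a_{N-1},0,0,\ldots)$ is. The zeros of an arbitrary sequence $(a_1,a_2,\ldots)$ cut it into blocks and, if there are finitely many zeros, an infinite tail without zeros.

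\begin{theorem}\label{thm:blocks}
A sequence is Markov positive if and only if all its blocks, and its tail if there is one, are Markov positive. For $N\ge2$, the Markov positive blocks of length $N-1$ correspond bijectively to the sequences $(m_j,\theta_j)_{0\le j\le N-2}$ such that
\[
m_j\in\{0,\ldots,N-2-j\},\qquad\theta_j\ge1,\qquad\theta_j=1\ \text{ if }\ m_j<N-2-j .
\]
The block is the unique positive solution of $a_0=1$, $a_j=\theta_jK_{m_j}(j+1)$, $0\le j\le N-2$.
\end{theorem}
\begin{proof}
Let $a_N$ be the first zero, and let primes refer to the sequence $a'_k=a_{N+k}$, $k\ge1$, with $a_0'=1$. We apply Proposition~\ref{prop:criterion}. The condition for $j=N$ is empty, and $b_k(j)=b'_k(j-N)$ for $j>N$. For $j<N$, the recurrence \eqref{eq:b} gives
\[
b_{N-j+k}(j)=b_{N-j-1}(j)\,b'_k(0),\qquad k\ge-1 .
\]
For at least one $j<N$ the numbers $b_0(j),\ldots,b_{N-j-1}(j)$ are all nonzero: take the largest position of an accessible word of weight $N$. Hence $\vec a$ is Markov positive if and only if its first block and $\vec a\,'$ are. Iterating proves the first claim. (When there are infinitely many zeros, we use that the condition at each word involves only finitely many $a_k$.)

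For a block followed by zeros and for $j<N$, the term $b_k(j)$ is constant in $k\ge N-1-j$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:sign}, the block is Markov positive if and only if it is positive and, for each $j\le N-2$, either $a_j=K_m(j+1)$ for some $0\le m\le N-2-j$, or $a_j>K_{N-2-j}(j+1)$. This gives the stated equations, with unique $m_j$ and $\theta_j$. As in Proposition~\ref{prop:finite}, the equations express $a_0$ as a continuous function of $a_{N-1}\in(0,\infty)$. This function increases from $0$ to $\infty$, strictly where it is finite, and so it takes the value $1$ exactly once.
\end{proof}

\begin{corollary}\label{cor:nonneg}
A specialization with all $x_k\ne0$ is Fibonacci nonnegative if and only if all $x_k>0$ and \eqref{eq:au} holds for a sequence $u_j\in[1,\infty]$ with $u_{j+1}\ge u_j+1$ for all $j\ge1$.
\end{corollary}
\begin{proof}
By \eqref{eq:pieri} and \eqref{eq:product}, nonnegativity means that all $x_k>0$ and all $b_k(j)\ge0$. Since $b_1(j)=a_j-a_{j+1}$, the sequence $\vec a$ then weakly decreases. If it has no zeros, a finite $\ell_j$ would give $b_{\ell_j+2}(j)=-a_{j+\ell_j+2}\,b_{\ell_j}(j)<0$, so we are in the situation of Corollary~\ref{cor:cone}(a).

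Otherwise $\vec a$ is one block followed by zeros. The same argument forces $m_j=N-2-j$ for all $j\le N-2$, and conversely this choice makes all $b_k(j)$ nonnegative. Put $u_j=1/K_{N-1-j}(j)$ for $1\le j<N$, and $u_j=\infty$ for $j\ge N$. Then \eqref{eq:au} holds, and for $N\ge2$ so does \eqref{eq:utheta} with $r=N-1$. The claim now follows from Theorem~\ref{thm:blocks}.
\end{proof}

\begin{remark}\label{rmk:xzero}
Nonnegativity also makes sense when some $x_k$ vanish. Let $x_N$ be the first zero, and put $y_0=0$. If all $s_w\ge0$, then \eqref{eq:pieri} gives $s_w=0$ for $|w|\ge N$, while each lower level contains a word with $s_w\ne0$. Since $s_{2u}=y_{|u|+1}s_u$, we get $y_{N-1}=y_N=0$. Conversely, assume that $y_{N-1}=y_N=0$. The identity $s_{1w}=x_{|w|+1}s_w-y_{|w|}\sum_{v\nearrow w}s_v$ then shows that $s_w=0$ for $|w|\ge N$. It also shows that nonnegativity is unaffected by replacing $(x_k,y_k)$ with $(1,0)$ for all $k\ge N$. This reduces the question to Corollary~\ref{cor:nonneg}.
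\end{remark}

\section{The Discrete Series}\label{sec:ADE}

In this section we prove Theorem~\ref{thm:ADE}. By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, $\tau>\frac14$ is possible only if $\sum_j\ell_j<\infty$, and we assume this throughout the section.

\subsection{The tree of a profile}

Let $\bar w$ be the word $w$ with its leading $2$'s deleted. Let $T(\vec\ell)$ be the tree on the set $\{\bar w\colon w\in\YF^{\vec\ell}\}$, with root $\varnothing$, in which the parent of $1w$ is $\bar w$. This finite tree is built from the edge joining $\varnothing$ and $1$ in the following steps.
\begin{enumerate}[$\bullet$]
\item Step $0$ attaches to the vertex $1$ the arm $11,111,\ldots,1^{\ell_0+1}$.
\item Step $j\ge1$ attaches an arm with $\ell_j$ vertices, of weights $j+2,j+3,\ldots$, to every vertex of weight $j-1,j-3,\ldots$. (This is the arm $12u,112u,\ldots,1^{\ell_j}2u$ at $\bar u$, where $|u|=j-1$.)
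\end{enumerate}

\begin{lemma}\label{lem:PF}
The largest eigenvalue of the adjacency matrix of $T(\vec\ell)$ equals $\tau^{-1/2}$.
\end{lemma}
\begin{proof}
For words of $\YF^{\vec\ell}$ with $|w'|=|w|+1$, we have $w\nearrow w'$ if and only if $\bar w$ and $\bar w'$ are adjacent. Indeed, for $w'=1v$ both conditions say that $w=v$, and for $w'=2v$ we apply induction to the pair $v,w$.

For large $n$, the map $w\mapsto\bar w$ identifies the words of weight $n$ in $\YF^{\vec\ell}$ with the vertices whose weight has the parity of $n$. Also, $\varphi(2w)=\tau\varphi(w)$ for large $|w|$. Hence $f(\bar w)\coloneqq\tau^{-|w|/2}\varphi(w)$, with $|w|$ large, is a well-defined positive function on the tree. By harmonicity it is an eigenvector with eigenvalue $\tau^{-1/2}$, and the Perron--Frobenius theorem applies.
\end{proof}

\begin{example}
The profile $(p)$ gives $a_k\equiv\tau$. For finite $p$ the tree is a path with $p+2$ vertices, so $\tau^{-1}=4\cos^2\frac{\pi}{p+3}$. For $p=\infty$, \eqref{eq:au} gives $\tau^{-1}=\theta_0^2/(\theta_0-1)$ with $\theta_0\ge2$. Together these values form the set \eqref{eq:jones}.
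\end{example}

\subsection{Enumeration}

We recall a classical fact \cite[Section~1.4]{GHJ}. A finite tree has largest eigenvalue less than $2$ if and only if it is an $ADE$ diagram, that is, a tree $[\alpha,\beta,\gamma]$ with $\frac1{\alpha+1}+\frac1{\beta+1}+\frac1{\gamma+1}>1$. The eigenvalue is then $2\cos(\pi/h)$, where $h$ is the Coxeter number. Such a tree has at most one vertex of degree $3$, has none of larger degree, and contains neither $[2,2,2]$ nor $[1,3,3]$.

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
By Lemma~\ref{lem:PF}, we must decide when $T=T(\vec\ell)$ is an $ADE$ diagram. A profile $(p,q,r)$ gives $T=[p,q+1,r]$, which accounts for the first row of the table. Deleting a leading zero of the profile shifts $\vec a$ and preserves $\tau$. So we may assume that $p\coloneqq\ell_0\ge1$, and that the last nonzero entry $r\coloneqq\ell_j$ has $j\ge3$. Each nonzero entry adds one to $\deg(\varnothing)+\deg(1)$, and this sum is at most $5$ in an $ADE$ diagram. Hence only two or three nonzero entries are possible.

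\smallskip\noindent
\textbf{Two nonzero entries.} For $p=1$ we get $A_{2r+3}$ if $j$ is odd, and $[1,1,r]=D_{r+3}$ if $j$ is even. For $p=2$ we get $[1,r,r+2]$, which is an $ADE$ diagram only for $r=1$ (type $D_6$) and $r=2$ (type $E_8$). Let $p\ge3$. If $j$ is even, then both $1$ and $111$ have degree $3$. If $j\ge5$ is odd, then $T\supset[1,3,3]$. If $j=3$, then $T=[p-1,r,r+2]$, which leaves only $p=3$, $r=1$ (type $E_7$).

\smallskip\noindent
\textbf{Three nonzero entries.} Let the middle one be $q\coloneqq\ell_d$. In an $ADE$ diagram, one of $\varnothing$ and $1$ now has degree $3$, so all other vertices have degree at most $2$. In particular, if $11$ receives an arm, then $p=1$ and it receives no second arm.
\begin{enumerate}[$\bullet$]
\item Let $d=1$ and let $j$ be odd. Then $11$ receives an arm, so $p=1$. If $j=3$, then $T=[q,r,r+2]$, which leaves $(q,r)=(1,1),(1,2),(2,1)$, of types $D_6,E_8,E_7$. If $j\ge5$, then $T=[1,r,r+2]$ for $q=1$, and $T\supset[1,3,3]$ for $q\ge2$.
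\item Let $d=1$ and let $j$ be even. Then $12$ receives an arm, so $q=1$. We get $T=[1,r,r+2]$ for $p=1$, and $T\supset[1,3,3]$ for $p\ge2$.
\item Let $d\ge2$ be even. The vertex $1$ has degree $3$ after step $d$, so $j$ is odd, and then $p=1$. If $j\ge d+3$, then $T\supset[2,2,2]$. If $j=d+1$, then $T=[q,r+1,r+1]$, which leaves $q=r=1$ (type $E_6$).
\item Let $d\ge3$ be odd. Then $11$ receives an arm at step $d$, so $p=1$ and $j$ is even. If $j\ge d+3$, then $T\supset[1,3,3]$. If $j=d+1$, then $T=[r,q+1,q+1]$, which leaves $q=r=1$ (type $E_6$).
\end{enumerate}
The surviving profiles are those in the table.
\end{proof}

\begin{example}
The profile $(2,0,0,2)$, of type $E_8$, corresponds to $a_1^{-1}=a_2^{-1}=a_3^{-1}=4\cos^2\frac\pi5$ and $a_k^{-1}=4\cos^2\frac\pi{30}$ for $k\ge4$.
\end{example}

\part{Markov Positivity and Projections}\label{part:2}

In this part, $\vec a$ is an arbitrary positive sequence, not necessarily Markov positive, and $\vec\ell$ is its profile in the sense of Definition~\ref{def:profile}. We first solve \eqref{eq:okada} with finitely many generators, and then pass to infinite sequences.

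\section{Unitary Representations of the Okada Algebras}\label{sec:unitary}

\subsection{Indexing by Fibonacci words}

Let $\OO_n$ be the unital $*$-algebra generated by self-adjoint idempotents $e_1,\ldots,e_{n-1}$ subject to \eqref{eq:okada}, with $\OO_0=\OO_1=\mathbb C$. We use the same symbol for its image in the later algebras. For $b,c\in\OO_{n-1}$ we have $e_nbe_n=be_n$ and, when $n\ge2$, $e_nbe_{n-1}ce_n=a_{n-1}bce_n$. By induction on $n$, and taking linear spans,
\begin{equation}\label{eq:tower}
e_n\OO_ne_n=\OO_{n-1}e_n,\qquad\OO_{n+1}=\OO_n+\OO_ne_n\OO_n,\qquad\OO_{n+1}e_n=\OO_ne_n .
\end{equation}
So $\OO_n$ is finite-dimensional. By a \emph{module} we mean a $*$-representation in a Hilbert space. Every module is a direct sum of irreducible ones.

We attach a word of weight $n$ to each irreducible $\OO_n$-module, starting with $\varnothing$ and $1$ for $n=0,1$. Let $V$ be an irreducible $\OO_{n+1}$-module, $n\ge1$. If $e_nV=0$, then $V$ is an irreducible $\OO_n$-module with some word $w$, and we attach $1w$ to $V$. Otherwise $e_nV$ is irreducible over $e_n\OO_{n+1}e_n=\OO_{n-1}e_n$, and it determines $V$ up to isomorphism, by the usual correspondence for an idempotent. If the $\OO_{n-1}$-module $e_nV$ has the word $v$, we attach $2v$ to $V$.

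Thus each word $w$ is attached to at most one irreducible module, denoted by $V_w$. We call $w$ \emph{unitary} if $V_w$ exists. A module can always be extended by setting the next generator to zero, so $1w$ is unitary if and only if $w$ is. It remains to treat words that begin with $2$. Let $N_j(w)$ be the number of $2$'s in $w$ at positions greater than $j$.

\begin{theorem}\label{thm:dual}
A word $w$ that begins with $2$ is unitary if and only if
\begin{equation}\label{eq:C}
k_j(w)\le\ell_j\ \text{ for all }j,\qquad\text{and}\qquad k_j(w)+N_j(w)\le\ell_j\ \text{ for all obstructed }j .
\end{equation}
\end{theorem}

\subsection{Branching and necessity}

The next lemma recovers $\varphi$ from a module, without assuming the existence of a trace.

\begin{lemma}\label{lem:branching}
Let $2v$ be unitary, with $|v|=n-1$. Then $\varphi$ is positive on all suffixes of $v$, and nonnegative on all covers of $v$. The restriction of $V_{2v}$ to $\OO_n$ is the direct sum of the modules $V_t$ over the covers $t$ of $v$ with $\varphi(t)>0$. The orthogonal projection $P_t$ onto $V_t$ satisfies
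\[
e_nP_te_n=\frac{\varphi(t)}{\varphi(v)}\,e_n .
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, $V=V_{2v}$, and $W=e_nV\cong V_v$. As an $\OO_{n-2}$-module, $W=\bigoplus_{u\in U}W_u$ with $W_u\cong V_u$. Here $U=\{u\}$ if $v=1u$, and by induction $U=\{u\colon u\nearrow v,\ \varphi(u)\ne0\}$ if $v$ begins with $2$.

\smallskip\noindent
\textbf{Step 1 (the constituents).} By \eqref{eq:tower} and its adjoint, $V=\OO_nW$ and $e_{n-1}V=e_{n-1}\OO_{n-1}W=e_{n-1}W$. By \eqref{eq:okada},
\begin{equation}\label{eq:norm}
\|e_{n-1}\xi\|^2=a_{n-1}\|\xi\|^2,\qquad\xi\in W .
\end{equation}
Hence $e_{n-1}V\cong W$ as $\OO_{n-2}$-modules. The $\OO_n$-constituents of $V$ on which $e_{n-1}\ne0$ are therefore the $V_{2u}$ with $u\in U$, each occurring once. In particular these words $2u$ are unitary, so $\varphi(u)>0$ by induction. Thus $U=\{u\colon u\nearrow v,\ \varphi(u)\ne0\}$ in both cases.

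Let $P=1-\sum_{u\in U}P_{2u}$. Since $e_{n-1}$ vanishes on $PV$, we have $PV=\OO_nPW=PW$. This module is either zero or $V_{1v}$.

\smallskip\noindent
\textbf{Step 2 (the weights).} Fix $u\in U$. The operator $e_nP_{2u}e_n$ commutes with $\OO_{n-1}$, so it acts on $W$ by a scalar $p_u$. Take a unit vector $\xi\in W_u$ and put $\eta=P_{2u}\xi$, so that $\|\eta\|^2=p_u$. The vector $e_{n-1}\xi$ lies in the $V_u$-isotypic part of $e_{n-1}V$, which is contained in $V_{2u}$. Therefore $e_{n-1}\eta=e_{n-1}\xi\ne0$.

Consequently $P_{2u}W$ is a copy of $V_v$ inside $V_{2u}$. Let $Q$ be the orthogonal projection of $V_{2u}$ onto it. By the induction hypothesis for $2u$, we have $\varphi(v)>0$, and $e_{n-1}Qe_{n-1}=\kappa e_{n-1}$ on $V_{2u}$ with $\kappa=\varphi(v)/\varphi(u)$. So $Q$ maps $e_{n-1}V_{2u}\cong V_u$ isomorphically onto $P_{2u}W_u$, the $V_u$-isotypic part of $P_{2u}W$. Write $\eta=Q\zeta$ with $\zeta\in e_{n-1}V_{2u}$. Then $\|\eta\|^2=\kappa\|\zeta\|^2$ and $e_{n-1}\eta=\kappa\zeta$. Together with \eqref{eq:norm}, this gives $a_{n-1}=\|e_{n-1}\eta\|^2=\kappa p_u$, that is,
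\[
p_u=a_{n-1}\,\varphi(u)/\varphi(v)=\varphi(2u)/\varphi(v).
\]
The covers of $v$ are $1v$ and the words $2u$ with $u\nearrow v$, and $\varphi(2u)=0$ for such $u$ outside $U$. By harmonicity, $e_nPe_n=\frac{\varphi(1v)}{\varphi(v)}e_n$. Hence $\varphi(1v)\ge0$, with strict inequality exactly when $PW\ne0$.

Finally, $\varphi$ is positive on the proper suffixes of $v$ by the induction hypothesis, applied to $2u$ if $v=1u$, and to $v$ if $v$ begins with $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}, necessity]
The first condition in \eqref{eq:C} follows from \eqref{eq:product} and the positivity of $\varphi$ on suffixes. For the second, we use the following rule.
\begin{enumerate}[$(*)$]
\item If $2^hs$ is unitary, $h\ge1$, and $s\nearrow t$, then $\varphi(t)\ge0$. If moreover $\varphi(t)>0$, then $2^{h-1}t$ is unitary.
\end{enumerate}
This is Lemma~\ref{lem:branching} for $v=2^{h-1}s$ and its cover $2^{h-1}t$, because $\varphi(2^{h-1}t)$ is a positive multiple of $\varphi(t)$. Taking $s=1s'$ and $t=2s'$, we see that a unitary word beginning with $2$ remains unitary when its leftmost $1$ is deleted.

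Let $j$ be obstructed. We may assume that $N\coloneqq N_j(w)\ge1$. Suppose first that $j$ is a position of $w$, and put $k=k_j(w)$. Deleting $1$'s from the left, we reach a unitary word $2^Ns$, where $j$ is the largest position of $s$ and $k_j(s)=k$. Apply $(*)$ with $t=1s,11s,\ldots,1^Ns$ in turn. At the $i$-th step we know that $k+i-1\le\ell_j$, and we obtain $b_{k+i}(j)\ge0$. Since $j$ is obstructed, this forces $k+i\le\ell_j$, so $\varphi(1^is)>0$ and we may continue. Hence $k+N\le\ell_j$.

Now suppose that $j$ is not a position of $w$, so that $k_j(w)=-1$. If $w$ has a suffix $t$ of weight $j-1$, then deleting $1$'s shows that $2^Nt$ is unitary. Otherwise $w$ has a suffix $2s$ with $|s|=j-2$, and $2^{N+1}s$ is unitary. By harmonicity $s$ has a cover $t$ with $\varphi(t)>0$, and $2^Nt$ is unitary by $(*)$. In both cases $j$ is a position of $2^Nt$, with $k_j(2^Nt)=0$ and $N_j(2^Nt)=N-1$. The previous case gives $N-1\le\ell_j$, as required.
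\end{proof}

\subsection{The path model and sufficiency}

Let $\mathcal C$ be the set of all words which satisfy \eqref{eq:C}, whatever their first letter. It is closed under taking suffixes, and $\varphi>0$ on $\mathcal C$ by \eqref{eq:product}. By Lemma~\ref{lem:accessible}, all words in $\mathcal C$ are accessible.

\begin{lemma}\label{lem:down}
If $w\in\mathcal C$, $w'\nearrow w$, and $\varphi(w')\ne0$, then $w'\in\mathcal C$.
\end{lemma}
\begin{proof}
Put $D_j=k_j+N_j\ge-1$. We claim that $w'\nearrow w$ always implies
\begin{equation}\label{eq:monotone}
D_j(w')\le D_j(w),\qquad k_j(w')\le\max(k_j(w),0)+1 .
\end{equation}
Prefixing a word with $1$ preserves $N_j$ and raises $k_j$ by $0$ or $1$. Prefixing $v$ with $2$ changes only $k_{|v|+1}$ among the $k_j$, from $-1$ to $0$. We have $D_j(2v)=D_j(v)+1$ for $j\le|v|+1$, and $D_j(2v)=D_j(1v)=-1$ for $j>|v|+1$. This gives \eqref{eq:monotone} for the edges $v\nearrow1v$ and $1v\nearrow2v$, and deduces it for the edge $2u\nearrow2v$ from the edge $u\nearrow v$. Every edge has one of these forms, so the claim follows by induction.

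The first inequality in \eqref{eq:monotone} takes care of obstructed indices. For unobstructed $j$ with $\ell_j<\infty$, the second gives $k_j(w')\le\ell_j+1$. Equality is impossible, since it would make $b_{\ell_j+1}(j)=0$ a factor of $\varphi(w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}, sufficiency]
Let $w\in\mathcal C$ have weight $n$. Let $H_w\ne0$ be the Hilbert space whose orthonormal basis consists of the chains $\varnothing=w_0\nearrow\cdots\nearrow w_n=w$ on which $\varphi$ does not vanish. By Lemma~\ref{lem:down}, $\varphi$ is positive along these chains. For $1\le k<n$, let $e_k$ annihilate a chain unless $w_{k+1}=2w_{k-1}$, and in the latter case set
\begin{equation}\label{eq:path}
e_k\,(\ldots,u,v,2u,\ldots)=\sum_{t\colon u\nearrow t,\ \varphi(t)\ne0}\frac{\sqrt{\varphi(v)\varphi(t)}}{\varphi(u)}\;(\ldots,u,t,2u,\ldots),\qquad|v|=k .
\end{equation}
By harmonicity, $e_k$ is an orthogonal projection. It changes only $w_k$, in a way that depends only on $w_{k-1},w_k,w_{k+1}$, so distant generators commute.

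The range of $e_{k+1}$ is spanned by the vectors
\[
\xi=\sum_t\sqrt{\varphi(t)/\varphi(v)}\;(\ldots,u,v,t,2v,\ldots),\qquad|v|=k .
\]
Only the term $t=2u$ survives the application of $e_k$. Among the resulting chains, only the one with $w_k=v$ survives $e_{k+1}$. Therefore
\[
e_{k+1}e_k\,\xi=\sqrt{\frac{\varphi(2u)}{\varphi(v)}}\cdot\frac{\varphi(v)}{\varphi(u)}\cdot\sqrt{\frac{\varphi(2u)}{\varphi(v)}}\;\xi=a_k\,\xi,
\]
and $H_w$ is an $\OO_n$-module. The last generator vanishes on $H_{1v}\cong H_v$, and its range in $H_{2v}$ is isomorphic to $H_v$. By induction, $H_w$ has an irreducible constituent with the word $w$. So $w$ is unitary.
\end{proof}

\section{Infinite Sequences of Projections}\label{sec:infinite}

We first decide when \eqref{eq:okada} has a solution in nonzero projections.

\begin{proposition}\label{prop:nonzero}
Nonzero projections $e_1,e_2,\ldots$ satisfying \eqref{eq:okada} exist if and only if $\vec a$ is Markov positive, or some word $w$ satisfying \eqref{eq:C} has a position $j$ with $\ell_j=\infty$ and $N_j(w)\ge1$.
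\end{proposition}
\begin{proof}
Such projections exist if and only if infinitely many words of the form $2v$ are unitary. Indeed, $e_n\ne0$ yields a constituent $V_{2v}$ with $|v|=n-1$. Conversely, extend each $V_{2v}$ by zero generators, take the direct sum, and note that $e_{n+1}\ne0$ implies $e_n\ne0$. By Theorem~\ref{thm:dual}, the question is whether $\mathcal C$ contains infinitely many words beginning with $2$.

If no index is obstructed, then $2^n\in\mathcal C$ for all $n$. If $w$ and $j$ are as in the statement, let $2u$ be the suffix of $w$ that starts at the smallest position greater than $j$. Then $21^mu\in\mathcal C$ for all $m$. Indeed, the conditions at indices $i<j$ are inherited from $w$, there is no condition at $j$, and $k_i+N_i\le0$ for $i>j$.

Suppose that neither alternative holds. An obstructed index bounds the number of $2$'s in the words of $\mathcal C$. Consecutive positions $j<j'$ of a word $w\in\mathcal C$ satisfy $j'=j+k_j(w)+2\le j+\ell_j+2<\infty$. Starting from the position $0$, we see that only finitely many sets of positions occur. A word that begins with $2$ is determined by its positions, so $\mathcal C$ contains only finitely many such words.
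\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projections}]
(i)$\Rightarrow$(ii). Here $\mathcal C=\YF^{\vec\ell}$ is the set of accessible words. Let $\mathcal A_n=\bigoplus\operatorname{End}(H_w)$, where the sum is over $w\in\mathcal C$ of weight $n$. Embed $\mathcal A_n$ into $\mathcal A_{n+1}$ by letting it act on the first $n$ steps of a chain. By harmonicity, the tracial states $\sum_w\varphi(w)\operatorname{Tr}_{H_w}$ are compatible with these embeddings. They define a tracial state $\tr$ on the inductive limit, which contains the projections \eqref{eq:path}.

It suffices to check that $\tr(be_n)=a_n\tr(b)$ when $b$ is a matrix unit of $\mathcal A_n$. Both sides vanish unless $b$ is diagonal, because $e_n$ does not change $w_0,\ldots,w_{n-1}$. For the diagonal unit of the chain $(w_0,\ldots,w_n)$, only the extension $w_{n+1}=2w_{n-1}$ contributes, and
\[
\tr(be_n)=\varphi(2w_{n-1})\,\frac{\varphi(w_n)}{\varphi(w_{n-1})}=a_n\,\varphi(w_n)=a_n\tr(b).
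\]

(ii)$\Rightarrow$(iii). We have $\tr(e_1e_3\cdots e_{2n-1})=a_1a_3\cdots a_{2n-1}>0$.

(iii)$\Rightarrow$(i). An irreducible $\OO_{2n}$-module on which $e_1e_3\cdots e_{2n-1}\ne0$ has the word $2^n$. So $2^n$ is unitary for every $n$. Since $N_j(2^n)\to\infty$ for each $j$, Theorem~\ref{thm:dual} shows that no index is obstructed.

Finally, let $\liminf a_k>\frac14$. By Lemma~\ref{lem:estimates}(b) and monotonicity, $K_\infty(j)=\infty$ for large $j$, and hence for all $j$. By Lemma~\ref{lem:sign}, all $\ell_j$ are finite. Proposition~\ref{prop:nonzero} now says that nonzero projections exist if and only if $\vec a$ is Markov positive, and Theorem~\ref{thm:ADE} lists these sequences.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We mention two questions which are not settled here.

\subsection{Explicit solutions}
We have solved \eqref{eq:system} in closed form only for special profiles. When $\sum_j\ell_j<\infty$, Lemma~\ref{lem:PF} shows that $\tau^{-1}$ is an algebraic integer, and then all $a_j$ are algebraic. For a general label, the proof of Proposition~\ref{prop:infinite} gives the solution as the limit of the solutions for truncated labels. It would be interesting to find formulas for periodic profiles.

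\subsection{Factoriality}
By Theorem~\ref{thm:projections}, each label gives a finite von Neumann algebra generated by projections satisfying \eqref{eq:okada}. For the profiles $(p)$ with $p\ge1$, these are the factors of \cite{Jon}. We have not determined which labels give factors, nor what the indices of the subalgebras generated by $e_m,e_{m+1},\ldots$ are.

\end{document}
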